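\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definitionlemma}[theorem]{Definition-Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Cl}{\mathrm{Cl}}

\begin{document}

\title[Clifford algebras and dual Fomin-Kirillov algebras]
{Clifford algebras and the quadratic dual\\ of the Fomin-Kirillov algebras}
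\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Walton and Zhang proved that the quadratic dual $\EE_n^!$ of the
Fomin-Kirillov algebra $\EE_n$ is Noetherian, module-finite over its
center, of Gelfand-Kirillov dimension $\lfloor n/2\rfloor$, and not prime
for $n\geq 3$. They also determined when it is Artin-Schelter regular,
Gorenstein or Cohen-Macaulay, and showed that $\EE_3$ and $\EE_3^!$ are
classical complete intersections. We give a short proof of all of these
results that uses no Gr\"obner bases and no computer. For general $n$ they
are read off from an arrangement of linear subspaces, which is found using
the reflection identity of a Clifford algebra. For $n=3$, both algebras
satisfy $abc=cba$ in degree one, so both are cut out of the generic
Clifford algebra by its volume element and their own quadratic relations.
As a by-product, $\EE_n^!$ is semiprime and has depth one.
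\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}
\label{sec0}

All algebras below are over an algebraically closed field $\kk$ of
characteristic zero. An $\mathbb N$-graded algebra $A$ with $A_0=\kk$ is
called \emph{connected graded} (c.g.), and $H_A(t)$ denotes its Hilbert
series.

The algebras $\EE_n$ were defined by Fomin and Kirillov \cite{FK} as a
model for Schubert calculus. Their quadratic duals $\EE_n^!$ form the
diagonal part of the cohomology algebras $\Ext^*_{\EE_n}(\kk,\kk)$; see
\cite{SV} for the case $n=3$ and \cite{ETW} for a link with Hurwitz spaces.
The structure of $\EE_n^!$ was worked out by Walton and Zhang \cite{WZ}.
The purpose of this article is to give a simpler proof of their two main
theorems. We first recall the presentations.

\begin{definition}[$\EE_n$, $x_{ij}$] \cite{FK}
\label{def0.1}
Let $n\geq 2$. The algebra $\EE_n$ has generators $x_{ij}=-x_{ji}$ of degree
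one, for $i\neq j$ in $[n]:=\{1,\dots,n\}$, and relations
\[
x_{ij}^2=0,\qquad x_{ij}x_{jk}+x_{jk}x_{ki}+x_{ki}x_{ij}=0,\qquad
x_{ij}x_{kl}=x_{kl}x_{ij},
\]
where different letters stand for different indices.
\end{definition}

Up to sign, each quadratic monomial occurs in exactly one of these
relations, so their orthogonal complement can be written down at once.

\begin{definitionlemma}[$\EE_n^!$, $y_{ij}$]
\label{def0.2}
With the same conventions, the quadratic dual $\EE_n^!$ has generators
$y_{ij}=-y_{ji}$ of degree one and relations
\[
y_{ij}y_{jk}=-y_{jk}y_{ik},\qquad y_{ij}y_{kl}=-y_{kl}y_{ij}.
\]
\end{definitionlemma}

The first theorem is ring-theoretic.

\begin{theorem}[{\cite[Theorem 0.3]{WZ}}]
\label{thmA}
Let $n\geq 2$.
\begin{enumerate}
\item[(1)] $\EE_n^!$ is a finitely generated module over its center, is
Noetherian, and satisfies a polynomial identity.
\item[(2)] $\GKdim\EE_n^!=\lfloor n/2\rfloor$.
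\item[(3)] If $n\geq3$, then $\EE_n^!$ is not prime.
\end{enumerate}
\end{theorem}

The second concerns the Artin-Schelter (AS) conditions and complete
intersections [Definition~\ref{def2.1}].

\begin{theorem}[{\cite[Theorem 0.6]{WZ}}]
\label{thmB}
Let $n\geq 2$.
\begin{enumerate}
\item[(1)] $\EE_n^!$ is AS-regular exactly when $n=2$.
\item[(2)] $\EE_n^!$ is AS-Gorenstein exactly when $n\leq 3$.
\item[(3)] $\EE_n^!$ is AS-Cohen-Macaulay exactly when $n\leq 3$.
\item[(4)] Each of $\EE_2$, $\EE_2^!$, $\EE_3$, $\EE_3^!$ is a classical
complete intersection.
\end{enumerate}
\end{theorem}

In \cite{WZ}, the growth of $\EE_n^!$ is bounded by applying the Diamond
Lemma to $\EE_n^!$ and to an auxiliary commutative algebra $\mathcal D_n$.
The failure of the Cohen-Macaulay property relies on results of Etingof
\cite[Section~2]{WZ}: one finds a basis of $\mathcal D_n$, proves that
$\mathcal D_n$ is reduced, and embeds it in $\EE_n^!$ by means of a Schur
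cover of $S_n$. The algebras $\EE_3$ and $\EE_3^!$ are treated separately,
with two different regular algebras, six normal elements checked one at a
time, and a Gr\"obner basis found by computer. We replace these steps by
two observations.

\begin{itemize}
\item The relations of $\EE_n^!$ are instances of the identity
$v\alpha=-\alpha\, s_\alpha(v)$ in a Clifford algebra, where $s_\alpha$ is
the reflection in a root $\alpha$. This shows in a few lines that the
variety of the central subalgebra generated by the $y_{ij}^2$ is a union of
linear spaces indexed by the partitions of $[n]$
[Proposition~\ref{pro1.4}]. Its dimension is $\lfloor n/2\rfloor$ and one of
its components is a line, which settles the negative assertions for
$n\geq4$.
\item Both $\EE_3$ and $\EE_3^!$ satisfy $abc=cba$ for $a,b,c$ of degree one
[Lemma~\ref{lem2.9}]. In the generic Clifford algebra on three generators
this amounts to killing one central element, after which \emph{every}
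symmetric or antisymmetric quadric is normal [Lemma~\ref{lem2.8}]. So one
dimension count proves that both algebras are complete intersections.
\end{itemize}

Several ingredients come from earlier work. The central elements
$y_{ij}^2$ and their relations are in \cite[Lemma~1.4]{WZ}, and the
stratification by set partitions is Etingof's
\cite[Proposition~2.10, Remark~2.12]{WZ}. Seguin \cite{Se} describes a
similar stratification for rings of components of Hurwitz spaces, where the
pigeonhole argument of Lemma~\ref{lem1.2} is also standard. The Clifford
lifts of transpositions go back to Schur \cite{Sc}, and the resulting
covering groups were applied to Nichols algebras by Vendramin \cite{Ve}.
Clifford algebras appear in a different way in the study of deformations of
$\EE_3$ \cite{HV}. For generic Clifford algebras see \cite{LB}; the
relations $abc=cba$ are known as \emph{half-commutation} \cite{BS}. Testing
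the regularity of a normal sequence by dimension follows \cite{Lev,CV,WZ}.
No result of \cite{WZ} is assumed in our proofs.

We prove Theorem~\ref{thmA} in Section~\ref{sec1} and Theorem~\ref{thmB} in
Section~\ref{sec2}. Section~\ref{sec3}, which those proofs do not need,
answers \cite[Question~0.4(1)]{WZ} and confirms \cite[Conjecture~0.7]{WZ}.

\section{A subspace arrangement and Proof of Theorem~\ref{thmA}}
\label{sec1}

In this section we show that $\EE_n^!$ is finite over a central subalgebra
$\CC_n$, and then we list the points of $\CC_n$.

\begin{notation}[$s_e$, $a_e$, $\CC_n$]
\label{not1.1}
The letters $e,f$ denote ordered pairs of distinct elements of $[n]$. For
$e=(i,j)$, let $s_e\in S_n$ exchange $i$ and $j$; it acts on pairs
entrywise. Put $a_e:=y_e^2$, so that $a_{ij}=a_{ji}$, and let $\CC_n$ be the
subalgebra of $\EE_n^!$ generated by the $a_e$.
\end{notation}

The relations of $\EE_n^!$ are equivalent to the single family
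\begin{equation}
\label{E1}\tag{E1}
y_f\,y_e=-y_e\,y_{s_ef}\qquad\text{for all } e,f.
\end{equation}
Indeed, for disjoint $e,f$ this is the second relation of
Definition-Lemma~\ref{def0.2}. If $e,f$ share one index, then after changes
of sign $f=(i,j)$ and $e=(j,k)$, and it is the first. If they share both
indices, then $y_{s_ef}=-y_f$ and \eqref{E1} is vacuous.

\begin{lemma}
\label{lem1.2}
The following statements hold.
\begin{enumerate}
\item[(1)] Each $a_e$ is central, and $a_{jk}(a_{ij}-a_{ik})=0$ for distinct
$i,j,k$.
\item[(2)] $\EE_n^!$ is a finitely generated $\CC_n$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Two applications of \eqref{E1} give $y_fa_e=a_ey_f$, and likewise
$a_fy_e=y_ea_{s_ef}$. Hence $y_e(a_f-a_{s_ef})=0$. Multiply by $y_e$ and take
$e=(j,k)$, $f=(i,j)$.

(2) If $w$ is a monomial, then \eqref{E1} gives $y_ewy_e=\pm a_ew'$ with $w'$
a monomial of the same length as $w$. By induction on length, $\EE_n^!$ is
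spanned over $\CC_n$ by the finitely many monomials in which no generator
is repeated.
\end{proof}

\begin{notation}[$X_n$, $L_\pi$, $\Cl_n$, $\alpha_e$]
\label{not1.3}
Let $X_n\subseteq\kk^{\binom n2}$ be the affine variety of $\CC_n$, that is,
the set of points $z_{ij}=\chi(a_{ij})$ for algebra maps
$\chi:\CC_n\to\kk$.

For a partition $\pi$ of $[n]$, let $L_\pi$ be the linear space of all $z$
such that $z_{ij}=0$ when $i,j$ lie in different blocks, and $z_{ij}$ depends
only on the block when they lie in the same one. Thus $\dim L_\pi$ is the
number of blocks with at least two elements.

Let $\Cl_n$ be the Clifford algebra of $\kk^n$, with relations
$vv'+v'v=\langle v,v'\rangle$ for the standard bilinear form; it has
dimension $2^n$. Put $\alpha_{ij}:=\varepsilon_i-\varepsilon_j$, where
$\varepsilon_1,\dots,\varepsilon_n$ is the standard basis.
\end{notation}

\begin{proposition}
\label{pro1.4}
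We have $X_n=\bigcup_\pi L_\pi$. In particular
$\dim X_n=\lfloor n/2\rfloor$, and the line $L_{\{[n]\}}$ is an irreducible
component of $X_n$.
\end{proposition}

\begin{proof}
Let $z\in X_n$. If $i,j,k$ are distinct and $z_{ij},z_{jk}\neq0$, then
$z_{ij}=z_{ik}=z_{jk}$ by Lemma~\ref{lem1.2}(1). So ``$i=j$ or
$z_{ij}\neq0$'' is an equivalence relation on $[n]$, and $z$ is constant on
the pairs inside each class. That is, $z$ lies in some $L_\pi$.

Conversely, let $z\in L_\pi$, and choose $\lambda\in L_\pi$ with
$\lambda_e^2=z_e$ for all $e$. In $\Cl_n$ we have $\alpha_e^2=1$, and so
\[
\alpha_f\alpha_e=-\alpha_e\big(\alpha_f-\langle\alpha_f,\alpha_e\rangle
\alpha_e\big)=-\alpha_e\alpha_{s_ef}.
\]
Also $\lambda_f\lambda_e=\lambda_e\lambda_{s_ef}$, because $s_e$ preserves
every block if $\lambda_e\neq0$. By \eqref{E1}, the rule
$y_e\mapsto\lambda_e\alpha_e$ defines an algebra map $\EE_n^!\to\Cl_n$. It
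sends each $a_e$ to the scalar $z_e$, so $z\in X_n$.

The largest possible number of blocks of size at least two is
$\lfloor n/2\rfloor$. Finally, each $L_\pi$ with $\pi\neq\{[n]\}$ lies in a
coordinate hyperplane, so it does not contain $L_{\{[n]\}}=\kk(1,\dots,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
(1) By Lemma~\ref{lem1.2}, $\EE_n^!$ is a finite module over the finitely
generated central subalgebra $\CC_n$. Any such algebra is Noetherian, finite
over its center, and PI \cite[Corollary~13.1.13]{MR}.

(2) GK-dimension is unchanged by a finite extension, and it equals Krull
dimension for finitely generated commutative algebras
\cite[8.2.9, 8.2.14]{MR}. So $\GKdim\EE_n^!=\dim X_n=\lfloor n/2\rfloor$.

(3) The central elements $a_{23}$ and $a_{12}-a_{13}$ have product zero. The
first is nonzero on $L_{\{[n]\}}$, and the second is nonzero on $L_\pi$ when
$\{1,2\}$ is a block of $\pi$. But the center of a prime ring is a domain.
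\end{proof}

\section{Homological preliminaries and Proof of Theorem~\ref{thmB}}
\label{sec2}

After recalling the definitions, we treat $n\geq4$ using
Proposition~\ref{pro1.4}, and then $\EE_3$ and $\EE_3^!$ together. Modules
and Ext groups are graded.

\begin{definition}
\label{def2.1}
Let $A$ be a Noetherian c.g.\ algebra, and put $\mm:=A_{\geq1}$ and
$H^i_\mm(M):=\varinjlim_m\Ext^i_A(A/A_{\geq m},M)$. Conditions (1) and (3)
are imposed on both the left and the right.
\begin{enumerate}
\item[(1)] $A$ is \emph{AS-Gorenstein} if it has finite injective dimension
$d$, and $\Ext^i_A(\kk,A)$ is zero for $i\neq d$ and one-dimensional for
$i=d$.
\item[(2)] $A$ is \emph{AS-regular} if it is AS-Gorenstein and has finite
global dimension.
\item[(3)] $A$ is \emph{AS-Cohen-Macaulay} if, for some $d$, we have
$H^i_\mm(A)=0$ for all $i\neq d$.
\item[(4)] Homogeneous elements $\Omega_1,\dots,\Omega_s$ of positive degree
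form a \emph{normal sequence} if each $\Omega_i$ is normal in
$A/(\Omega_1,\dots,\Omega_{i-1})$. The sequence is \emph{regular} if each
$\Omega_i$ is also a nonzerodivisor there.
\item[(5)] A \emph{classical complete intersection} (cci) is the quotient of a
Noetherian AS-regular algebra by a regular normal sequence \cite{KKZ}.
\end{enumerate}
\end{definition}

\begin{remark}
\label{rem2.2}
We use the following general facts.
\begin{enumerate}
\item[(1)] If $\Ext^i_A(\kk,A)=0$, then $H^i_\mm(A)=0$, by induction on the
length of a finite-dimensional module. So AS-regular $\Rightarrow$
AS-Gorenstein $\Rightarrow$ AS-Cohen-Macaulay.
\item[(2)] Let $M\neq0$ be a finite graded module over a commutative
Noetherian c.g.\ algebra $C$. Then $\depth M\leq\dim C/\pp$ for each
associated prime $\pp$ of $M$, and $H^i_{C_{\geq1}}(M)\neq0$ for
$i=\depth M$ and for $i=\dim M$ \cite[1.2.13, 3.5.7]{BH}.
\item[(3)] A c.g.\ algebra built from $\kk$ by finitely many graded Ore
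extensions $B[x;\sigma,\delta]$, with $\sigma$ an automorphism, is Noetherian
and AS-regular, and its quotients by regular normal sequences are
AS-Gorenstein. Indeed, the algebra is Auslander-regular
\cite[Theorem~4.2]{Ek}, the quotients are Auslander-Gorenstein
\cite[Theorem~3.6]{Lev}, and these imply the AS conditions
\cite[Theorem~6.3]{Lev}.
\end{enumerate}
\end{remark}

The next lemma is a standard change of rings (see \cite[Section~8]{AZ}). We
include the proof of the case that we need.

\begin{lemma}
\label{lem2.3}
If a c.g.\ algebra $A$ is finite over a Noetherian graded central subalgebra
$C$, then $H^i_\mm(A)\cong H^i_{C_{\geq1}}(A)$ for all $i$.
\end{lemma}

\begin{proof}
The ideals $A_{\geq m}$ and $C_{\geq m}A$ are cofinal, so the two torsion
functors agree on $A$-modules. It remains to see that
\[
H^i_{C_{\geq1}}(I)=\varinjlim_m\Hom_A\big(\Tor_i^C(A,C/C_{\geq m}),I\big)
\]
vanishes for $i>0$ and $I$ an injective $A$-module. A minimal free resolution
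of $A$ over $C$ shows that this Tor group lives in degrees $[m,m+c)$, with $c$
independent of $m$. So the transition map from $m+c$ to $m$ is zero.
\end{proof}

\begin{proposition}
\label{pro2.4}
We have $H^i_\mm(\EE_n^!)\neq0$ for some $i\leq1$ and for
$i=\lfloor n/2\rfloor$. Hence $\EE_n^!$ is not AS-Cohen-Macaulay when
$n\geq4$.
\end{proposition}

\begin{proof}
The $\CC_n$-module $\EE_n^!$ contains $\CC_n$, so every minimal prime of
$\CC_n$ is associated to it. By Proposition~\ref{pro1.4}, it has dimension
$\lfloor n/2\rfloor$ and an associated prime $\pp$ with $\dim\CC_n/\pp=1$. Now
apply Remark~\ref{rem2.2}(2) and Lemma~\ref{lem2.3}.
\end{proof}

For $n=3$ we need a criterion for regularity. It is a form of
\cite[Theorem~2.5]{CV} that has a direct proof.

\begin{lemma}
\label{lem2.5}
Let $U$ be a c.g.\ algebra that is free of finite rank over a central graded
polynomial subalgebra $P$ in $d$ variables. If $\Omega_1,\dots,\Omega_s$ is a
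normal sequence with $\GKdim U/(\Omega_1,\dots,\Omega_s)\leq d-s$, then it is
regular.
\end{lemma}

\begin{proof}
Put $B_i:=U/(\Omega_1,\dots,\Omega_i)$. The dimension of the $P$-module $B_i$
equals $\GKdim B_i$, and it is the order of the pole of $H_{B_i}$ at $t=1$.
Since $B_i=B_{i-1}/\Omega_iB_{i-1}$, we have
$H_{B_i}(t)\geq(1-t^{\deg\Omega_i})H_{B_{i-1}}(t)$ for $0<t<1$. So the
dimension drops by at most one at each step, and the hypothesis forces
$\dim B_i=d-i$ for all $i$.

Suppose that $B:=B_{i-1}$ is a Cohen-Macaulay $P$-module, as $B_0=U$ is. Each
associated prime $\pp$ of $B$ has $\dim P/\pp=\dim B>\dim B_i$. Hence
$(B_i)_\pp=0$, which says that $\Omega_i$ is a unit of $B_\pp$. As $B$ embeds
in the product of these localizations, $\Omega_i$ is a nonzerodivisor of $B$.
The exact sequence of $P$-modules
\[
0\longrightarrow B(-\deg\Omega_i)\overset{\Omega_i}{\longrightarrow}B
\longrightarrow B_i\longrightarrow0
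\]
gives $\depth B_i\geq d-i$. So $B_i$ is Cohen-Macaulay, and the induction
continues.
\end{proof}

\begin{notation}[$U$, $V$, $P$, $g$]
\label{not2.6}
The \emph{generic Clifford algebra} $U$ has generators $u_1,u_2,u_3$ of degree
one and central generators $q_{12},q_{13},q_{23}$ of degree two, with
relations $u_iu_j+u_ju_i=q_{ij}$ for $i<j$. Let $V$ be the span of the $u_i$,
let $P$ be the subalgebra generated by the $u_i^2$ and the $q_{ij}$, and put
$g:=u_1u_2u_3-u_3u_2u_1$.
\end{notation}

\begin{lemma}
\label{lem2.7}
The algebra $U$ is Noetherian and AS-regular. The subalgebra $P$ is a central
polynomial ring in six variables, $U$ is free over $P$, and
$H_U(t)=(1+t)^3/(1-t^2)^6$.
\end{lemma}

\begin{proof}
Starting from $\kk[q_{12},q_{13},q_{23}]$, adjoin $u_1,u_2,u_3$ in turn by Ore
extensions. For $u_j$, take $\sigma(u_i)=-u_i$ and $\delta(u_i)=q_{ij}$ for
$i<j$, with $\sigma$ fixing and $\delta$ killing the $q$'s. The only relation
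to check arises for $j=3$:
\[
\delta(u_1u_2+u_2u_1-q_{12})=q_{13}u_2-u_1q_{23}+q_{23}u_1-u_2q_{13}=0.
\]
So Remark~\ref{rem2.2}(3) applies, and the ordered monomials in the $q_{ij}$
and $u_i$ form a basis. Each $u_i^2$ is central, since
$[u_i^2,u_j]=[u_i,u_iu_j+u_ju_i]=0$. Thus the elements
$u_1^{r_1}u_2^{r_2}u_3^{r_3}$ with $r_i\in\{0,1\}$ form a basis over the
polynomial ring $P$.
\end{proof}

Let $\tau$ denote the flip $b\otimes c\mapsto c\otimes b$ of $V\otimes V$.

\begin{lemma}
\label{lem2.8}
The element $g$ is central in $U$. If $r\in V\otimes V$ and $\tau(r)=\pm r$,
then the image of $r$ is normal in $U/(g)$.
\end{lemma}

\begin{proof}
For $a,b,c\in V$ put $T(a,b,c):=abc-cba$. The square of every element of $V$
lies in $P$, so $T$ vanishes whenever two arguments agree. Thus $T$ is
alternating, and $T(a,b,c)=\det(a,b,c)\,g$. In particular
$g=T(u_2,u_3,u_1)$, and so
\[
u_1g=u_1^2u_2u_3-u_1u_3u_2u_1=(u_2u_3u_1-u_1u_3u_2)u_1=gu_1.
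\]
By cyclic symmetry, $g$ is central. In $U/(g)$ we have $a(bc)=(cb)a$, so
$ar=\tau(r)a=\pm ra$ for all $a\in V$. Since $V$ generates $U$, the element
$r$ is normal.
\end{proof}

We now turn to $\EE_3$ and $\EE_3^!$. Put $(x_1,x_2,x_3):=(x_{23},x_{31},x_{12})$,
and define $y_1,y_2,y_3$ in the same way. With $(i,j,k)$ running over the
orderings of $1,2,3$, the relations become
\begin{equation}
\label{E2}\tag{E2}
\EE_3:\quad x_i^2=0,\quad x_ix_j+x_jx_k+x_kx_i=0;
\qquad\qquad \EE_3^!:\quad y_iy_j=y_jy_k.
\end{equation}
The two relation spaces have dimensions $5$ and $4$, and both are stable under
the flip.

\begin{lemma}
\label{lem2.9}
In $\EE_3$ and in $\EE_3^!$ we have $abc=cba$ for all $a,b,c$ of degree one.
Moreover, $(x_ix_j+x_jx_i)^2=0$ in $\EE_3$ for $i\neq j$.
\end{lemma}

\begin{proof}
We may take $a,b,c$ to be generators. Squares of generators are central in
both algebras [Lemma~\ref{lem1.2}(1)], which settles the case where two of them
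coincide. Otherwise, \eqref{E2} gives
\begin{gather*}
y_i(y_jy_k)=y_i^2y_j=y_jy_i^2=(y_ky_j)y_i,\\
x_i(x_jx_k)=-x_ix_kx_i=(x_kx_j)x_i.
\end{gather*}
Finally, $(x_ix_j)^2=-x_ix_j(x_jx_k+x_kx_i)=-(x_ix_jx_k)x_i=x_ix_kx_i^2=0$.
Hence $(x_ix_j+x_jx_i)^2=(x_ix_j)^2+(x_jx_i)^2=0$.
\end{proof}

\begin{theorem}
\label{thm2.10}
Both $\EE_3$ and $\EE_3^!$ are quotients of $U$ by regular normal sequences.
So both are cci and AS-Gorenstein, and
\[
H_{\EE_3}(t)=(1+t)^2(1+t+t^2),\qquad
H_{\EE_3^!}(t)=\frac{(1+t)(1+t+t^2)}{1-t}.
\]
\end{theorem}

\begin{proof}
Let $B$ be either algebra, and identify $B_1$ with $V$ by means of the
generators in \eqref{E2}. The relation space of $B$ is $\tau$-stable, so it
has a basis $r_1,\dots,r_\rho$ with $\tau(r_i)=\pm r_i$.

By Lemma~\ref{lem2.9}, the square of each element of $B_1$ is central, and
hence so is each $ab+ba$ with $a,b\in B_1$. We get a surjection $U\to B$, which
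kills $g$ by the same lemma. Conversely, $U/(g,r_1,\dots,r_\rho)$ is generated
by $V$ and satisfies the relations of $B$. Therefore
\[
B\cong U/(g,r_1,\dots,r_\rho),
\]
and $g,r_1,\dots,r_\rho$ is a normal sequence by Lemma~\ref{lem2.8}. By
Lemmas~\ref{lem2.5} and~\ref{lem2.7}, it is regular provided that
$\GKdim B\leq5-\rho$.

For $B=\EE_3^!$ we have $\rho=4$, and $\GKdim B=1$ by Theorem~\ref{thmA}(2).
For $B=\EE_3$ we have $\rho=5$. Here $B$ is finite over $P$, and the six
generators of $P$ are nilpotent in $B$ by \eqref{E2} and Lemma~\ref{lem2.9}. So
$B$ is finite-dimensional, and $\GKdim B=0$.

Thus $B$ is a cci, it is AS-Gorenstein by Remark~\ref{rem2.2}(3), and
$H_B(t)=(1-t^3)(1-t^2)^\rho H_U(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The algebra $\EE_2^!=\kk[y_{12}]$ is AS-regular, hence a cci, and
$\EE_2=\kk[x_{12}]/(x_{12}^2)$ is a cci. With Theorem~\ref{thm2.10}, this
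proves (4).

The algebra $\EE_3^!$ is AS-Gorenstein by Theorem~\ref{thm2.10}. It is
Noetherian, so if it had finite global dimension, then $\kk$ would have a
finite resolution by finitely generated graded free modules. This would give
$p(t)H_{\EE_3^!}(t)=1$ for a polynomial $p$, which is impossible because
$H_{\EE_3^!}$ vanishes at $t=-1$. So $\EE_3^!$ is not AS-regular.

For $n\geq4$, the algebra $\EE_n^!$ is not AS-Cohen-Macaulay by
Proposition~\ref{pro2.4}. Parts (1)--(3) now follow from the implications in
Remark~\ref{rem2.2}(1).
\end{proof}

\section{Further directions}
\label{sec3}

\subsection{On semiprimeness and depth}
A small variation on the maps in Proposition~\ref{pro1.4} separates the
elements of $\EE_n^!$. To see this we need the classical theorem of Clebsch
and Hurwitz, in the following form (see \cite{Kl}, and \cite{DFL} for a recent
account): \emph{two sequences of transpositions that generate the same
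symmetric group, and have the same length and the same product, are related by
moves $(s,s')\leftrightarrow(s',s'ss')$ on adjacent entries.} Recall that
$\depth A$ is the least $i$ with $\Ext_A^i(\kk,A)\neq0$.

\begin{theorem}
\label{thm3.1}
For every $n\geq2$, the algebra $\EE_n^!$ is semiprime and has depth one.
\end{theorem}

\begin{proof}
Attach three data to a word $w=y_{e_1}\cdots y_{e_r}$: the partition $\pi(w)$
of $[n]$ into the components of the graph with edges $e_1,\dots,e_r$; the
number $m_B(w)$ of letters in each block $B$; and the product
$s(w):=s_{e_1}\cdots s_{e_r}$. Letters from different blocks anticommute, and
\eqref{E1} performs the above moves up to sign. So words with the same data
are equal up to sign in $\EE_n^!$.

Write a given $h\neq0$ as a combination, with nonzero coefficients, of words
with distinct data. Among their partitions choose $\pi$ minimal under
refinement. For $\lambda\in L_\pi$, with value $\lambda_B$ on the block $B$,
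define
\[
\psi_\lambda:\EE_n^!\longrightarrow\Cl_n\otimes\kk S_n,\qquad
y_e\longmapsto\lambda_e\,\alpha_e\otimes s_e.
\]
This respects \eqref{E1}, by the proof of Proposition~\ref{pro1.4} and the
identity $s_fs_e=s_es_{s_ef}$. It kills each word $w$ of $h$ with
$\pi(w)\neq\pi$, since such a $\pi(w)$ does not refine $\pi$. It sends each
remaining word to $\prod_B\lambda_B^{m_B(w)}\,\gamma_w\otimes s(w)$, where
$\gamma_w$ is a unit independent of $\lambda$. The data are distinct, so
$\psi_\lambda(h)$ is a nonzero polynomial in $\lambda$. Fix $\lambda$ with
$\psi_\lambda(h)\neq0$.

The elements $\alpha_e\otimes s_e$ satisfy \eqref{E1} and have square $1$. As
in Lemma~\ref{lem1.2}(2), any product of them is, up to sign, a product
without repetitions. So they generate a finite group. The image of
$\psi_\lambda$ is spanned by a subgroup, hence is semisimple by Maschke's
theorem. Therefore $h$ lies in no nilpotent ideal, and $\EE_n^!$ is semiprime.

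The ideal $\Hom_{\EE_n^!}(\kk,\EE_n^!)\subseteq\mm$ has square zero, so it
vanishes and the depth is positive. The depth is at most one by
Proposition~\ref{pro2.4} and Remark~\ref{rem2.2}(1).
\end{proof}

\subsection{On the length of the regular sequences}
Treating $\EE_3$ and $\EE_3^!$ uniformly costs some length: our sequences have
six and five terms, while those of \cite{WZ} have three. It is shown in
\cite[Theorem~3.6]{WZ} that three is the minimum for $\EE_3$. That statement is
not part of Theorem~\ref{thmB}, and we do not reprove it. For the dual we ask:

\begin{question}
Is $\EE_3^!$ the quotient of a Noetherian AS-regular algebra by a regular normal
sequence with fewer than three terms?
\end{question}

\end{document}
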